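\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\def\HH{\mathcal{H}}
\def\MM{\mathcal{M}}
\def\FF{\mathbb{F}}
\def\KG{\operatorname{KG}}
\def\cd{\operatorname{cd}}
\def\im{\operatorname{im}}
\def\kk{\boldsymbol{k}}

\begin{document}

\begin{frontmatter}
\title{Colorful subhypergraphs in Kneser hypergraphs\\ of arbitrary uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meunier~[{\it The Electronic Journal of Combinatorics, 2014}] proved that, for a prime $r$, every proper coloring of the Kneser hypergraph $\KG^r(n,k)$ contains a balanced colorful complete $r$-partite subhypergraph with $n-r(k-1)$ vertices. Whether $r$ has to be prime was left open. In this paper, we remove this assumption for all $r$ and $k$ in the range $n\leq r(k+1)$, with no restriction on the number of colors. The question remains open for larger $n$ and for general Kneser hypergraphs. Our result follows from a Ramsey-type theorem: however the $k$-subsets of a set of size $r(k+1)$ are colored, there are $r$ disjoint $k$-sets of the same color or there is a partition into $r$ non-monochromatic $(k+1)$-sets. The proof passes from one prime factor of $r$ to the next by using a vector of local degrees as a new color.
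\end{abstract}
\end{frontmatter}

\section{Introduction and Main Results}

We write $[n]=\{1,\ldots,n\}$, and $\binom{X}{k}$ denotes the collection of $k$-element subsets of a set $X$. Given a hypergraph $\HH$ and an integer $r\geq 2$, the {\it general Kneser hypergraph} $\KG^r(\HH)$ has the edges of $\HH$ as its vertices, and $r$ of them form an edge when they are pairwise disjoint. If $\HH$ is the complete $k$-uniform hypergraph on $[n]$, where $n\geq rk$, then we obtain the {\it Kneser hypergraph} $\KG^r(n,k)$. A coloring of the vertices of a hypergraph is {\it proper} if no edge has all its vertices in one color class.

Kneser's conjecture was proved by Lov\'asz~\cite{Lovasz}, and its hypergraph form
$$\chi(\KG^r(n,k))=\left\lceil\frac{n-r(k-1)}{r-1}\right\rceil$$
is due to Alon, Frankl, and Lov\'asz~\cite{AFL}. Let $\cd^r(\HH)$ be the least number of vertices left uncovered by $r$ independent sets of $\HH$. K\v{r}\'{\i}\v{z}~\cite{Kriz,Kriz2} extended the lower bound to $\chi(\KG^r(\HH))\geq \cd^r(\HH)/(r-1)$. For the complete $k$-uniform hypergraph on $[n]$, we have $\cd^r(\HH)=n-r(k-1)$.

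The topological proofs also give information about colorings with arbitrarily many colors. Fix a coloring of $\KG^r(\HH)$. By a {\it balanced colorful subhypergraph of order $m$}, we mean a sequence $V_1,\ldots,V_r$ of sets of edges of $\HH$ such that
\begin{itemize}
\item $|V_1|+\cdots+|V_r|=m$, and any two of these sizes differ by at most one,
\item every member of $V_i$ is disjoint from every member of $V_j$ whenever $i\neq j$, and
\item no color is repeated inside a single $V_i$.
\end{itemize}
Simonyi and Tardos~\cite{ST} showed that, for $r=2$, every proper coloring contains such a subgraph of order $\cd^2(\HH)$. Meunier~\cite{Meunier} obtained the order $\cd^r(\HH)$ for every prime $r$ and left open whether the same holds when $r$ is not prime. Extensions to other uniform hypergraphs, again with a prime number of parts, were given by Alishahi~\cite{Alishahi}.

For the chromatic number, composite values of $r$ are handled by a reduction that appears in~\cite{AFL,Kriz2}. One writes $r=pq$, assigns to each sufficiently large set a color which occurs on $p$ disjoint edges inside it, and applies the theorem for $q$ to this new coloring. The meaning of ``sufficiently large'' depends on the total number of colors. In Meunier's question that number is unbounded, so this reduction does not apply.

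Our first result answers the question for the Kneser hypergraphs $\KG^r(n,k)$ whose colorability defect is at most $2r$. It holds for every $r$, including those which are not prime powers.

\begin{theorem}\label{thm:colorful}
Let $r\geq 2$, $k\geq 1$, and $rk\leq n\leq r(k+1)$. Every proper coloring of $\KG^r(n,k)$, with any number of colors, contains a balanced colorful subhypergraph of order $n-r(k-1)$.
\end{theorem}

The order $n-r(k-1)$ cannot be increased (see Proposition~\ref{prop:sharp}). We emphasize that Theorem~\ref{thm:colorful} is a partial answer: we do not settle the question for $n>r(k+1)$ or for arbitrary $\HH$.

Suppose that the $k$-subsets of a set $V$ are colored. A set $A\subseteq V$ with $|A|\geq k$ is {\it monochromatic} if all its $k$-subsets have the same color, which we then call the color of $A$. Otherwise, $A$ is {\it mixed}. A {\it monochromatic $r$-matching} is a family of $r$ pairwise disjoint $k$-sets of the same color. Theorem~\ref{thm:colorful} will be derived from the next statement.

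\begin{theorem}\label{thm:main}
Let $r\geq 2$ and $k\geq 1$, and let $V$ be a set of size $r(k+1)$. For every coloring of $\binom{V}{k}$, at least one of the following holds:
\begin{itemize}
\item there is a monochromatic $r$-matching, or
\item the set $V$ can be partitioned into $r$ mixed sets of size $k+1$.
\end{itemize}
\end{theorem}

Our reduction has the same two-stage form as that of~\cite{AFL,Kriz2}, but the new colors are vectors over $\FF_p$ indexed by the old colors. The idea of carrying a count modulo one prime into an argument for another prime was used by Avvakumov and Karasev~\cite{AK} for equipartitions of a segment. There the count is recorded by a multivalued real function. Here it turns out to be locally constant, so it can itself serve as a color.\\

\noindent{\bf Plan.}
Section~\ref{sec:proofs} starts with the homological facts that we need. We then construct the vector-valued coloring associated with a prime and use it to prove Theorems~\ref{thm:main} and~\ref{thm:colorful}. In Section~\ref{sec:compare}, we show that Theorem~\ref{thm:colorful} is sharp and restate Theorem~\ref{thm:main} in terms of tight components.

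\section{Proofs of the main results}\label{sec:proofs}

\subsection{Basic Tools}

In this subsection and the next one, $p$ is a prime and $Z_p=\{\omega,\omega^2,\ldots,\omega^p\}$ is the cyclic group of order $p$. Chains, cochains, and homology have coefficients in $\FF_p$. A poset is identified with its order complex. We shall use the standard fact that two order-preserving maps $f,g$ with $f\leq g$ are homotopic (see~\cite{Bjorner}).

For a finite set $X$ and a vector $\kk=(k_1,\ldots,k_p)$ of nonnegative integers, let $P(X;\kk)$ consist of all tuples $(A_1,\ldots,A_p)$ of pairwise disjoint subsets of $X$ with $|A_i|\geq k_i$ for each $i$. These tuples are ordered by coordinatewise inclusion. The following lemma is a form of the connectivity estimate in~\cite{AFL}; we include a proof.

\begin{lemma}\label{lem:connect}
If $d=|X|-\sum_{i=1}^p k_i\geq 0$, then $\widetilde H_j(P(X;\kk))=0$ for every $j<d$.
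\end{lemma}

\begin{proof}
Set $P=P(X;\kk)$ and argue by induction on $|X|$. Since $P$ is nonempty, the case $d=0$ is clear. If $\kk=\boldsymbol{0}$, then $P$ has a least element and is contractible. We may therefore assume that $d\geq 1$ and $k_1\geq 1$.

Fix $x\in X$ and put $P_0=P(X\setminus\{x\};\kk)$. For $i\in[p]$, let $P_i$ consist of the tuples in which $x$ belongs to no entry other than possibly the $i$-th. Looking at the largest element of a chain, we see that every chain of $P$ lies in some $P_i$. Moreover, $P_i\cap P_{i'}=P_0$ for distinct $i,i'\in[p]$.

If $k_i=0$, then deleting $x$ is a homotopy inverse of the inclusion $P_0\subseteq P_i$, and so $H_j(P_i,P_0)=0$ for all $j$. If $k_i\geq 1$, then adding $x$ to the $i$-th entry shows that $P_i$ is homotopy equivalent to $P(X\setminus\{x\};\kk')$, where $\kk'$ is obtained from $\kk$ by decreasing $k_i$ by one. By induction, $\widetilde H_j(P_i)=0$ for $j<d$ and $\widetilde H_j(P_0)=0$ for $j<d-1$. Thus $H_j(P_i,P_0)=0$ for $j<d$ in this case too. Consequently,
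$$H_j(P,P_1)\cong\bigoplus_{i=2}^{p}H_j(P_i,P_0)=0\qquad\mbox{for } j<d.$$
Since $\widetilde H_j(P_1)=0$ for $j<d$, the lemma follows.
\end{proof}

For an integer $j\geq 0$, define an element of the group algebra $\FF_p[Z_p]$ by
$$N_j=\begin{cases}\omega-1 & \mbox{if $j$ is odd,}\\ 1+\omega+\cdots+\omega^{p-1} & \mbox{if $j$ is even.}\end{cases}$$
We have $N_jN_{j+1}=0$. On a free $\FF_p[Z_p]$-module, we also have $\ker N_j=\im N_{j-1}$ for each $j\geq 1$.

Let $K$ be a simplicial complex on which $Z_p$ acts. A {\it ladder of length $m$} in $K$ is a sequence $(w_0,\ldots,w_m)$, where $w_j$ is a $j$-chain of $K$, the coefficients of $w_0$ sum to $1$, and
$$\partial w_j=N_jw_{j-1}\qquad\mbox{for } 1\leq j\leq m.$$
An equivariant simplicial map sends ladders to ladders. The next lemma is standard; its last part is the chain-level form of Dold's theorem~\cite{Dold}.

\begin{lemma}\label{lem:ladder}
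Let $K$ be as above and let $m\geq 1$.
\begin{itemize}
\item[{\rm (a)}] If $\widetilde H_j(K)=0$ for all $j<m$, then $K$ has a ladder of length $m$.
\item[{\rm (b)}] If $\widetilde H_j(K)=0$ for all $j\leq m$ and $\varphi$ is a $Z_p$-invariant $m$-cocycle, then $\varphi(w_m)$ is the same for all ladders $(w_0,\ldots,w_m)$ in $K$.
\item[{\rm (c)}] If $Z_p$ permutes the nonempty simplices of $K$ freely, then no ladder $(w_0,\ldots,w_m)$ in $K$ has $w_m=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $w_0$ be a vertex. Once $w_0,\ldots,w_j$ have been chosen, $N_{j+1}w_j$ is a reduced cycle. If $j<m$, then it is the boundary of some chain $w_{j+1}$.

(b) Consider two ladders $(w_j)$ and $(w'_j)$. We construct $j$-chains $y_j$, with $y_0=0$, such that
$$w_j-w'_j=N_jy_j+\partial y_{j+1}\qquad\mbox{for } 0\leq j\leq m.$$
For $j=0$, this is possible because $\widetilde H_0(K)=0$. If the equality holds for some $j<m$, then
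$$\partial\big(w_{j+1}-w'_{j+1}-N_{j+1}y_{j+1}\big)=N_{j+1}N_jy_j=0,$$
and the vanishing of $\widetilde H_{j+1}(K)$ provides $y_{j+2}$. An invariant cochain vanishes on $\im N_m$, since we work in characteristic $p$. Hence $\varphi(w_m-w'_m)=0$.

(c) The chain groups of $K$ are free $\FF_p[Z_p]$-modules. Suppose that $w_m=0$. We show by descending induction that each $w_j$ has the form $N_jy_j+\partial y_{j+1}$, starting with $y_m=y_{m+1}=0$. If this is known for some $j\geq 1$, then $N_jw_{j-1}=\partial w_j=N_j\partial y_j$. Therefore, $w_{j-1}-\partial y_j\in\ker N_j=\im N_{j-1}$, as required. In the end, $w_0=N_0y_0+\partial y_1$. The coefficients of such a chain sum to $0$, a contradiction.
\end{proof}

\subsection{The Coloring Associated with a Prime}

Let $V$ be a finite set, $k\geq 1$, and $c:\binom{V}{k}\longrightarrow C$ a coloring. We call a set $X\subseteq V$ of size $p(k+1)$ {\it splittable} if it can be partitioned into $p$ mixed sets of size $k+1$. The following lemma is the main step of the paper. Its proof uses a sign function chosen orbit by orbit, a device that we take from~\cite{Meunier}.

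\begin{lemma}\label{lem:key}
There is a map $\mu:\binom{V}{p(k+1)-1}\longrightarrow\FF_p^{\,C}$, written $\mu(Y)=(\mu_a(Y))_{a\in C}$, with the following properties.
\begin{itemize}
\item[{\rm (i)}] If $\mu_a(Y)\neq 0$, then $Y$ contains $p$ pairwise disjoint $k$-sets of color $a$.
\item[{\rm (ii)}] If $X\subseteq V$ has size $p(k+1)$ and is not splittable, then the vectors $\mu(X\setminus\{x\})$, for $x\in X$, are all equal and nonzero.
\end{itemize}
\end{lemma}

\begin{proof}
For $X\subseteq V$, set $P(X)=P(X;(k,\ldots,k))$, and index the entries of its tuples by $Z_p$. The rule $(\omega\cdot A)_{\omega\varepsilon}=A_\varepsilon$ defines an action of $Z_p$ on $P(X)$. It is free because the entries of a tuple are nonempty and pairwise disjoint. Let
$$Q=\big\{A\in P(V)\colon A_\varepsilon\mbox{ is monochromatic for at least one }\varepsilon\in Z_p\big\}.$$
Pick one tuple from each orbit of $Q$, select one of its monochromatic entries, and extend this choice equivariantly. This gives a $Z_p$-equivariant map $s:Q\longrightarrow Z_p$ such that $A_{s(A)}$ is monochromatic for every $A\in Q$.

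Let $L$ be the simplicial complex on $Z_p\times C$ whose simplices are the sets in which no two elements have the same first coordinate. It has dimension $p-1$, and $Z_p$ acts on it through the first coordinate. For $A\in Q$, define
$$\gamma(A)=\big(s(A),\ \mbox{the color of }A_{s(A)}\big).$$

\begin{claim}
The map $\gamma$ is an equivariant simplicial map from $Q$ to $L$.
\end{claim}

Equivariance is inherited from $s$. Suppose that $A\leq B$ in $Q$ and $s(A)=s(B)=\varepsilon$. The set $A_\varepsilon$ has at least $k$ elements and lies in the monochromatic set $B_\varepsilon$. These two sets thus have the same color, so $\gamma(A)=\gamma(B)$. It follows that the image of a chain is a simplex of $L$, proving the claim.\\

For $a\in C$, let $\sigma_a$ be the oriented simplex $[(\omega,a),(\omega^2,a),\ldots,(\omega^p,a)]$ of $L$. Let $\varphi_a$ be the $(p-1)$-cochain which returns the coefficient of $\sigma_a$. It is a cocycle because $L$ has no $p$-simplices. It is also invariant, since $\omega\sigma_a=(-1)^{p-1}\sigma_a=\sigma_a$ over $\FF_p$.

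Now let $Y\subseteq V$ have size $p(k+1)-1$. Every tuple in $P(Y)$ has an entry of size exactly $k$, and such an entry is monochromatic. Hence $P(Y)\subseteq Q$. By Lemma~\ref{lem:connect} and Lemma~\ref{lem:ladder}(a), the poset $P(Y)$ has a ladder of length $p-1$. Fix one such ladder $(w_0^Y,\ldots,w_{p-1}^Y)$ for each $Y$, and define
$$\mu_a(Y)=\varphi_a\big(\gamma_\#w^Y_{p-1}\big)\qquad\mbox{for } a\in C.$$

To prove (i), assume that $\mu_a(Y)\neq 0$. Then $\gamma$ maps some chain $A^1<\cdots<A^p$ of $P(Y)$ onto $\sigma_a$. For each $\varepsilon\in Z_p$, there is therefore an $i$ for which $A^i_\varepsilon$ is monochromatic of color $a$. Since $A^1_\varepsilon\subseteq A^i_\varepsilon$, each of the $p$ disjoint entries of $A^1$ contains a $k$-set of color $a$.

To prove (ii), let $X$ be a set of size $p(k+1)$ which is not splittable. A mixed set has at least $k+1$ elements, so a tuple of $P(X)$ with only mixed entries would be a splitting of $X$. Thus $P(X)\subseteq Q$. By Lemma~\ref{lem:connect}, we have $\widetilde H_j(P(X))=0$ for all $j\leq p-1$. Lemma~\ref{lem:ladder}(a) gives a ladder $(w_0,\ldots,w_p)$ in $P(X)$. For $x\in X$, the ladder fixed for $X\setminus\{x\}$ is also a ladder in $P(X)$. Applying Lemma~\ref{lem:ladder}(b) with $m=p-1$ to the pullback of $\varphi_a$, we obtain
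$$\mu_a(X\setminus\{x\})=\varphi_a(\gamma_\#w_{p-1})\qquad\mbox{for all } x\in X \mbox{ and } a\in C.$$
In particular, $\mu(X\setminus\{x\})$ does not depend on $x$.

It remains to show that this vector is nonzero. Let $L^\circ$ be obtained from $L$ by deleting the facets $\sigma_a$, for $a\in C$, while keeping their proper faces. As $p$ is prime, a nonempty simplex fixed by a nonidentity element of $Z_p$ must be one of the $\sigma_a$. Hence $Z_p$ permutes the nonempty simplices of $L^\circ$ freely. If $\varphi_a(\gamma_\#w_{p-1})=0$ for every $a$, then $(\gamma_\#w_0,\ldots,\gamma_\#w_p)$ is a ladder in $L^\circ$. Its last term is zero because $\dim L=p-1$. This contradicts Lemma~\ref{lem:ladder}(c).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We first deal with prime values of $r$ and then give the reduction.

\begin{lemma}\label{lem:prime}
Theorem~\ref{thm:main} holds for every $k$ when $r$ is prime.
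\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:key} with $p=r$. If $V$ is splittable, then we have the second alternative. Otherwise, (ii) gives a set $Y$ and a color $a$ with $\mu_a(Y)\neq 0$, and (i) gives a monochromatic $r$-matching.
\end{proof}

Lemma~\ref{lem:prime} is also a special case of Meunier's theorem. The independence of $x$ in Lemma~\ref{lem:key}(ii) is needed only for the next step.

\begin{lemma}\label{lem:reduction}
Let $p$ be a prime and $q\geq 2$ an integer. If Theorem~\ref{thm:main} is true for $r=q$ and every $k$, then it is true for $r=pq$ and every $k$.
\end{lemma}

\begin{proof}
Let $|V|=pq(k+1)$ and let $c$ be a coloring of $\binom{V}{k}$. Put $k'=p(k+1)-1$, so that $|V|=q(k'+1)$. Using the map $\mu$ of Lemma~\ref{lem:key}, define a coloring $c'$ of $\binom{V}{k'}$ as follows. If $\mu(Y)\neq 0$, then $c'(Y)=\mu(Y)$. If $\mu(Y)=0$, then $Y$ receives a new color which is used for no other set. We apply Theorem~\ref{thm:main}, with parameters $q$ and $k'$, to $c'$ and consider its two outcomes.
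\begin{itemize}
\item[{\rm I)}] There are pairwise disjoint $k'$-sets $Y_1,\ldots,Y_q$ with the same color under $c'$. Since $q\geq 2$, this color is a nonzero vector. Choose $a$ such that its $a$-th coordinate is nonzero. By Lemma~\ref{lem:key}(i), each $Y_i$ contains $p$ disjoint $k$-sets of color $a$. Together they form a monochromatic $pq$-matching for $c$.
\item[{\rm II)}] The set $V$ is partitioned into sets $X_1,\ldots,X_q$ of size $k'+1=p(k+1)$ which are mixed under $c'$. By Lemma~\ref{lem:key}(ii), a set of this size which is not splittable is monochromatic under $c'$. Hence every $X_i$ is splittable. Splitting all of them gives a partition of $V$ into $pq$ sets of size $k+1$ which are mixed under $c$.\qedhere
\end{itemize}
\end{proof}

Theorem~\ref{thm:main} now follows from Lemmas~\ref{lem:prime} and~\ref{lem:reduction} by induction on the number of prime factors of $r$, counted with multiplicity.

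\subsection{Proof of Theorem~\ref{thm:colorful}}

Write $n=rk+j$, where $0\leq j\leq r$; the required order is then $r+j$. For $j=0$, any partition of $[n]$ into $k$-sets will do. Assume that $j\geq 1$, and let $c$ be a proper coloring of $\KG^r(n,k)$.

Take a set $D$ of $r-j$ new points and put $V=[n]\cup D$, so that $|V|=r(k+1)$. Extend $c$ to $\binom{V}{k}$ by giving one new color to all $k$-sets which meet $D$. Since $|D|\leq r-1$, the extended coloring still has no monochromatic $r$-matching. By Theorem~\ref{thm:main}, there is a partition of $V$ into mixed $(k+1)$-sets $X_1,\ldots,X_r$.

If some $X_i$ contained two points of $D$, then all its $k$-subsets would meet $D$, and $X_i$ would be monochromatic. Therefore, exactly $r-j$ of the parts contain one point of $D$, and the other $j$ parts are subsets of $[n]$. For a part of the first kind, set $V_i=\{X_i\setminus D\}$. For a part of the second kind, let $V_i$ consist of two $k$-subsets of $X_i$ with different colors. Then $V_1,\ldots,V_r$ is a balanced colorful subhypergraph of order $(r-j)+2j=r+j$.\hfill$\square$

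\section{Sharpness and a reformulation}\label{sec:compare}

\subsection{Comparing the order with the colorability defect}

The colorability defect is the largest order that one can hope to guarantee in $\KG^r(n,k)$.

\begin{proposition}\label{prop:sharp}
For all $r\geq 2$ and $n\geq rk$, there is a proper coloring of $\KG^r(n,k)$ in which every balanced colorful subhypergraph has order at most $n-r(k-1)$.
\end{proposition}

\begin{proof}
Color each $k$-set by its least element. Disjoint sets get different colors, so this coloring is proper. Let $V_1,\ldots,V_r$ be a balanced colorful subhypergraph of order $m$. Since $n-r(k-1)\geq r$, we may assume that $m\geq r$, and then no $V_i$ is empty. Let $U_i$ be the union of the members of $V_i$. These members have distinct least elements, none of which is among the $k-1$ largest elements of $U_i$. Thus $|U_i|\geq|V_i|+k-1$. As the sets $U_i$ are pairwise disjoint, we get $n\geq m+r(k-1)$.
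\end{proof}

\subsection{Tight components and perfect matchings}

Let $\MM$ be a $(k+1)$-uniform hypergraph. Its {\it tight components} are the classes of the equivalence relation on its edges generated by having $k$ common vertices. The {\it shadow} of a tight component is the family of $k$-sets contained in its edges.

\begin{corollary}
Let $r\geq 2$ and $k\geq 1$, and let $\MM$ be a $(k+1)$-uniform hypergraph on $r(k+1)$ vertices. Suppose that every partition of the vertex set into $(k+1)$-sets contains an edge of $\MM$. Then the shadow of some tight component of $\MM$ contains $r$ pairwise disjoint sets.
\end{corollary}

\begin{proof}
Distinct tight components have disjoint shadows. Use one color for each shadow, and give every remaining $k$-set a color of its own. All edges of $\MM$ are then monochromatic, which rules out the second alternative of Theorem~\ref{thm:main}. Since $r\geq 2$, the monochromatic $r$-matching given by the first alternative lies in a single shadow.
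\end{proof}

This formulation also indicates where our method stops. Two monochromatic sets which share $k$ points have the same color, and this is what makes the map $\gamma$ simplicial. To obtain three colors in every part, one would have to treat the sets with at most two colors in the same way. These sets need not fall into classes without an $r$-matching, and we do not know a substitute for Lemma~\ref{lem:key} in that case.

\end{document}
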